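\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}

\begin{document}
\title[Defining equations in every characteristic]{The ideal of the tangential variety of a Segre--Veronese variety in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find explicit generators for the prime ideal of the tangential variety of any Segre--Veronese variety in arbitrary characteristic. Outside characteristic two they are quadrics, cubics and hyperdeterminantal quartics. In characteristic two quadrics and cubics suffice, and for products of projective lines quadrics alone suffice. We also determine the coordinate ring in each case. This removes the characteristic zero hypothesis from the solution of the Landsberg--Weyman Conjecture by Oeding and Raicu.
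\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p\ge0$. Fix vector spaces $V_1,\dots,V_n$ of finite dimension at least $2$ and a vector $d=(d_1,\dots,d_n)$ of positive integers. We regard $U=S^{d_1}V_1\otimes\dots\otimes S^{d_n}V_n$ as the space of forms of multidegree $d$ on $W=V_1^*\times\dots\times V_n^*$. Evaluation embeds $\prod\PP V_i^*$ in $\PP U^*$. The image $X$ is a \emph{Segre--Veronese variety}, and it is a Segre variety when all $d_i=1$. The \emph{tangential variety} $\tau(X)$ is the union of the embedded tangent spaces of $X$. We write $I\subset S=\operatorname{Sym}U$ for its prime ideal.

Working in characteristic zero, Landsberg and Weyman proposed the following generators. We state their conjecture in the form given in \cite{OR}.

\begin{conjecture}[{\cite[Conjecture 7.6]{LW}}]\label{conj}
For a Segre variety, $I$ is generated by the quadrics with at least four factors $\bigwedge^2$, the cubics with a factor $\bigwedge^3$, the cubics of type $S_{2,1}^{\otimes4}\otimes S_3^{\otimes(n-4)}$, and the quartics of type $S_{2,2}^{\otimes3}\otimes S_4^{\otimes(n-3)}$.
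\end{conjecture}

Oeding \cite{O} proved the set-theoretic version over $\mathbb C$ by means of principal minors of symmetric matrices. The strongest result known to us is the following.

\begin{theorem}[Oeding--Raicu \cite{OR}]
Let $p=0$. Then Conjecture \ref{conj} holds, and $I$ is generated in degree at most $4$ for every Segre--Veronese variety.
\end{theorem}

Its proof uses Young symmetrizers and complete reducibility, so it does not apply when $p>0$. In positive characteristic the case of a rational normal curve is treated in \cite{AFPRW}, and cumulant coordinates give local information for Segre varieties \cite{MOZ}. Characteristic two is known to be special for principal minors, because Cayley's hyperdeterminant becomes a square \cite{vGM,AV}.

For $e\in\mathbb N^n$ put $|e|=\sum e_i$ and
\[
M_{r,e}=\bigotimes_i S_{(rd_i-e_i,\,e_i)}V_i,\qquad M_r^m=\bigoplus_{|e|=m}M_{r,e}.
\]
Here $S_\pi$ is the Schur (dual Weyl) module, and $M_{r,e}=0$ if some $2e_i>rd_i$. Our main result is the following. The equations it names are constructed in Section \ref{equations}.

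\begin{theorem}\label{main}
Let $X$ be any Segre--Veronese variety.
\begin{enumerate}
\item[(a)] If $p\ne2$, then $I$ is generated by the quadrics $(Q_3)$, the cubics $(C_1)$, $(C_2)$, $(C_3)$ and the quartics $(H)$. The module of minimal generators of degree $4$ is $\bigoplus_c M_{4,2c}$, summed over the vectors $c$ with $|c|=3$ and $c_i\in\{0,d_i\}$. If $p\ne2,3$, the cubics may be replaced by the $3\times3$ minors of flattenings.
\item[(b)] If $p=2$, then $I$ is generated by the quadrics $(Q_2)$ and the cubics $(C_1)$. If moreover all $\dim V_i=2$, it is generated by quadrics.
\end{enumerate}
\end{theorem}

Call $e$ \emph{admissible} if $e_i\le\lfloor|e|/2\rfloor d_i$ for all $i$.

\begin{theorem}\label{ring}
The $\prod GL(V_i)$-module $(S/I)_r$ has a filtration with the following quotients, each taken once.
\begin{enumerate}
\item[(a)] If $p\neq2$: the modules $M_{r,e}$ with $e$ admissible and $|e|\le r$.
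\item[(b)] If $p=2$: the modules $M_{r,e}$ with $e$ admissible, $|e|$ even and $|e|<r$, together with, for even $r$, the image of the polarization map $D:M_r^{r-1}\to M_r^r$ of Lemma \ref{exact}.
\end{enumerate}
\end{theorem}

\begin{remark}
For Segre varieties and $p\ne2$, the quadrics and the minimal quartics are those of Conjecture \ref{conj}. For $p=0$, Theorem \ref{ring}(a) is due to \cite{OR}. The cubics in Theorem \ref{main}(b) cannot be dropped in general, since $\tau(\PP^2\times\PP^2)$ is a cubic hypersurface.
\end{remark}

The paper is organized as follows. In Section \ref{graphs} we encode polynomials by graphs. This is a classical device, used over the integers in \cite{HMSV}. Colored graphs were applied to our varieties in \cite{Raicu,OR}, where triangles and graphs with more edges than vertices already appear as equations. We attach labels to the graphs in place of Young symmetrizers, so that an identity on a few vertices can be used inside any larger graph without division. Section \ref{equations} constructs the equations and reduces the theorems to a question about unlabelled graphs. Section \ref{odd} answers it for $p\ne2$, where graphs break into pieces with at most three vertices. Section \ref{two} answers it for $p=2$, where they merge into one tree.

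\section{Graph polynomials and the tangential variety}\label{graphs}

\subsection{Background and notation}
We call $1,\dots,n$ \emph{colors}, and a color $i$ is \emph{simple} if $d_i=1$. Let $\delta_i\in\mathbb N^n$ be the $i$th unit vector. Vectors are compared entry by entry.

In a \emph{graph}, every vertex has $d_i$ interchangeable \emph{slots} of color $i$ for each $i$. An edge of color $i$ is an ordered pair of slots of color $i$ at distinct vertices. No slot belongs to two edges, and unused slots are \emph{free}. The \emph{type} of a graph is the vector $e$ that counts its edges of each color. A \emph{labelling} puts an element of $\bigwedge^2V_i$ on each edge of color $i$ and an element of $V_i$ on each free slot of color $i$.

Attach a point $z_a\in W$ to each vertex $a$. For $\alpha,\beta\in V_i$ write
\[
\alpha(a)=\alpha(z_a),\qquad(\alpha\wedge\beta)(a,b)=\alpha(a)\beta(b)-\beta(a)\alpha(b).
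\]
If $G$ is a labelled graph on $r$ vertices, the product of these factors over all labels lies in $U^{\otimes r}$. Its image in $S_r$ is denoted $[G]$. Renumbering the vertices does not change $[G]$, and reversing an edge changes its sign. Graphs without edges already span $S_r$.

The \emph{symbol} of $G$ is the polynomial
\[
\sigma(G)=\prod_{\text{edge labels}}\omega(x,y)\prod_{\text{free labels}}\alpha(x),\qquad(x,y)\in W\times W.
\]
We use the following description of Schur modules, valid in every characteristic \cite[\S8.1]{Fulton}. The module $M_{r,e}$ is the span of all such products with $e_i$ edge labels and $rd_i-2e_i$ free labels of color $i$. Apart from multilinearity, the relations among the products are generated by the following ones within each color:
\begin{gather}
\alpha\cdot\beta=\beta\cdot\alpha,\label{s1}\\
\begin{gathered}
\omega\cdot\omega'=\omega'\cdot\omega,\qquad
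(\alpha\wedge\beta)\cdot\gamma+(\beta\wedge\gamma)\cdot\alpha+(\gamma\wedge\alpha)\cdot\beta=0,\\
(\alpha\wedge\beta)\cdot(\gamma\wedge\eta)+(\beta\wedge\gamma)\cdot(\alpha\wedge\eta)+(\gamma\wedge\alpha)\cdot(\beta\wedge\eta)=0.
\end{gathered}\label{s2}
\end{gather}
Elements of $M_{r,e}$ have multidegree $e$ in $y$, so these spaces are independent.

\begin{lemma}\label{subst}
Let $J\subset S$ be an ideal, and let $B_1,B_2,\dots$ be graphs on the same vertices, carrying one list of labels in various positions. Suppose that $\sum\lambda_j[B_j]\in J$ for all values of the labels. Then the relation remains true inside a larger graph, with any of the free labels replaced by ends of further edges. A term in which both ends of an edge land on one vertex counts as zero.
\end{lemma}
\begin{proof}
We may assume that each further edge has a label $\alpha\wedge\beta$. Expand these edges as $\alpha(a)\beta(b)-\beta(a)\alpha(b)$. Each summand is an instance of the given relation, multiplied by one element of $U$ for each additional vertex.
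\end{proof}

\subsection{Restriction to the tangential variety}
Let $D=\sum y_j\,\partial/\partial x_j$, summed over all coordinates of $W$. The cone over $\tau(X)$ is parametrized by the functionals $u\mapsto t\,u(x)+Du(x,y)$. Hence $I$ is the kernel of the ring map
\[
\varphi:S\to K[x,y,t],\qquad\varphi(u)=tu+Du\quad(u\in U).
\]
To compute $\varphi[G]$, substitute $z_a=x+\epsilon_ay$ with $\epsilon_a^2=0$, and then replace each squarefree monomial of degree $k$ in the $\epsilon_a$ by $t^{r-k}$. An edge from $a$ to $b$ contributes $(\epsilon_b-\epsilon_a)\omega(x,y)$. Let $\kappa(G)\in K$ be the sum of the coefficients of the squarefree monomials in $\prod_{\text{edges}}(\epsilon_b-\epsilon_a)$. The next lemma follows at once.

\begin{lemma}\label{eval}
Let $G$ have $r$ vertices and $m$ edges. If $m>r$, then $\varphi[G]=0$. If $m=r$, then $\varphi[G]=\kappa(G)\sigma(G)$. If $m<r$, then $\varphi[G]$ is $\kappa(G)t^{r-m}\sigma(G)$ plus terms of higher degree in $y$.
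\end{lemma}

\section{The equations and their first consequences}\label{equations}

\subsection{Constructing the equations}
In the following list, all slots that are not mentioned are free, and all labels are arbitrary.
\begin{itemize}
\item[$(Q_k)$] Two vertices joined by $k$ edges.
\item[$(C_1)$] The cubics obtained by putting $\det(\alpha_b(a))_{1\le a,b\le3}$, with $\alpha_b\in V_i$, on one slot of color $i$ at each of three vertices. These span the $3\times3$ minors of the flattening that splits off $V_i$. They vanish if $\dim V_i=2$.
\item[$(C_2)$] Let $\delta_i+\delta_j\le d$. Take labels $\omega,\alpha$ of color $i$ and $\theta,\beta$ of color $j$. For each cyclic permutation $(a,b,c)$ of $(1,2,3)$ put $u_a=\alpha(a)\omega(b,c)$ and $v_a=\beta(a)\theta(b,c)$. The cubic is the difference of graphs $u_2v_3-u_3v_2$.
\item[$(C_3)$] Three vertices joined in a triangle.
\item[$(H)$] For a set of colors with $\sum d_i=3$, a graph on four vertices with double edges $12$, $34$ and single edges $23$, $41$ that uses all slots of these colors. For $\PP^1\times\PP^1\times\PP^1$ this is a multiple of Cayley's hyperdeterminant.
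\end{itemize}

From now on $J$ is the ideal generated by the equations listed in Theorem \ref{main} for the given $p$.

We have $J\subset I$. For $(Q_3)$ and $(H)$ this is Lemma \ref{eval}. For $(Q_2)$ with $p=2$ it follows from $(\epsilon_1-\epsilon_2)^2=-2\epsilon_1\epsilon_2$. For $(C_1)$ it holds because the vectors $x+\epsilon_ay$ lie in a plane. The expressions $(C_2)$ and $(C_3)$ become divisible by $(\epsilon_1-\epsilon_2)(\epsilon_1-\epsilon_3)(\epsilon_2-\epsilon_3)=0$.

\subsection{Relations among graphs}
The $3\times3$ minors of a generic matrix generate a prime ideal over any field \cite{HE}. So an identity among factors of color $i$ holds modulo $(C_1)$ as soon as it holds whenever the $V_i^*$-components of all $z_a$ lie in a plane. This applies to the relations \eqref{s2} among the labels of a fixed graph. It also applies to
\begin{align}
\omega(a,b)\alpha(c)+\omega(b,c)\alpha(a)+\omega(c,a)\alpha(b)&=0,\label{three}\\
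\omega(a,b)\omega'(c,h)+\omega(b,c)\omega'(a,h)+\omega(c,a)\omega'(b,h)&=0.\label{pluecker}
\end{align}

Fix $r$, and let $F^m\subset(S/J)_r$ be the span of the labelled graphs with at least $m$ edges. Interchanging two free labels $\alpha,\beta$ of the same color changes $[G]$ by zero or by a graph with an additional edge labelled $\alpha\wedge\beta$. Thus \eqref{s1} holds in $F^m/F^{m+1}$. It follows that an \emph{unlabelled} graph $G$ of type $e$, with $m=|e|$, defines an equivariant linear map
\[
\overline G:M_{r,e}\to F^m/F^{m+1},\qquad\sigma(G)\mapsto[G].
\]
Isomorphic graphs define the same map. Let $\cG_e$ be the span of the maps $\overline G$ of type $e$. By Lemma \ref{eval}, $\overline G\neq0$ if $\kappa(G)\ne0$.

\begin{lemma}\label{criterion}
Suppose that for every $e$ with $|e|<m_0$, either $\cG_e=0$ or $\cG_e$ is spanned by one $\overline G_e$ with $\kappa(G_e)\ne0$. Then $(I/J)_r\subset F^{m_0}$. Moreover, for $m<m_0$ the quotient $F^m/F^{m+1}$ is the direct sum of the $M_{r,e}$ with $|e|=m$ and $\cG_e\neq0$.
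\end{lemma}
\begin{proof}
Modulo $F^{m+1}$, any $f\in F^m$ equals $\sum_e\overline G_e(\sigma_e)$ for some $\sigma_e\in M_{r,e}$. The part of $\varphi(f)$ of degree $m$ in $y$ is $t^{r-m}\sum\kappa(G_e)\sigma_e$, and this determines every $\sigma_e$.
\end{proof}

We prove $J_r=I_r$ by induction on $r$. In the next two sections we therefore assume that $J_k=I_k$ for all $k<r$.

\section{Characteristic different from two}\label{odd}

\subsection{Blocks}
Let $p\ne2$. Lemmas \ref{subst} and \ref{eval} and the induction hypothesis give two rules for a set of $k<r$ vertices of a graph $G$.
\begin{itemize}
\item[(R1)] If the set spans more than $k$ edges, then $[G]\in J$.
\item[(R2)] Suppose that it spans a graph $B$ with exactly $k$ edges, and let $B'$ be a graph of the same type on these vertices with $\kappa(B')\neq0$. Then $B$ may be replaced by $\frac{\kappa(B)}{\kappa(B')}B'$. The edges leaving the set may be attached to any free slots of $B'$ of the correct colors.
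\end{itemize}

In the notation of $(C_2)$, relation \eqref{three} says that $\sum u_a=\sum v_a=0$. Together with $u_2v_3=u_3v_2$ this gives, modulo $J$,
\begin{equation}\label{path}
2u_3v_2=u_1v_1-u_2v_2-u_3v_3.
\end{equation}
So a graph containing a path on three vertices is a combination of graphs with a double edge on these vertices. The additional slots that this requires exist, because both edges of the path meet its middle vertex.

A \emph{pair} is a double edge. A \emph{triple} is a double edge, its \emph{core}, together with one edge to a third vertex, its \emph{tail}. Pairs and triples are called \emph{blocks}, and a pair is its own core. A block has $\kappa=\pm2$. The types of blocks are the vectors $c\le d$ with $|c|\in\{2,3\}$, and any color of a triple can be made the color of its tail. If the tail has color $k$, the free slots on the core are counted by the vector
\begin{equation}\label{slots}
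2(d-c)+\delta_k.
\end{equation}
Hence, by (R2), any one edge leaving a triple can be moved to its core: if that edge has color $l$ and $c_l>0$, take $k=l$.

A graph is \emph{standard} if its components are blocks and isolated vertices. Then $\kappa\ne0$, and the type $e$ is admissible, being a sum of at most $\lfloor|e|/2\rfloor$ vectors $\le d$. Conversely, let $e\neq0$ be admissible. List the $|e|$ edges color by color, in any order of the colors, and \emph{deal} them cyclically into $\lfloor|e|/2\rfloor$ piles. Each pile is the type of a block. This gives a standard graph on $|e|$ vertices with at most one triple.

\begin{prop}\label{oddprop}
The space $\cG_e$ is spanned by any standard graph of type $e$ on $r$ vertices. It is zero if there is no such graph.
\end{prop}

\begin{proof}
If an automorphism of $G$ reverses an odd number of edges, then $\overline G=0$. In particular, this happens if some component is a single edge. Together with $(Q_3)$ this settles $r\le2$. For any $r$, the standard graphs of a type $e$ with $|e|<r$ are proportional by (R2).

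\smallskip
\textbf{Case $r=3$.} If there are at least two edges, then by \eqref{path} we may assume that $12$ is a double edge. By $(Q_3)$ and $(C_3)$, we may assume that the remaining edges, at most two, all join $2$ to $3$. Vertex $1$ has a free slot of the color of each of them. If there are two, apply \eqref{three} to one of them and this slot. One resulting term has a triple edge and the other has a triangle, so both vanish. If there is one, the graph is a triple. Here $(C_2)$ interchanges the color of the tail with that of either edge of the core, so all triples of one type agree up to sign.

\smallskip
\textbf{Case $r=4$.} By \eqref{path} and (R1), $\cG_e$ is spanned by standard graphs and graphs that contain a triple. Consider a triple of type $c$, with core $12$ and tail $23$. By (R1) we may assume that all other edges meet vertex $4$. Let $g\le d$ be their type. If $g=0$, the graph is standard.

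Suppose that $|g|\ge2$. If some edge at $4$ has a color $l$ with $c_l<d_l$, then \eqref{slots} lets us move both this edge and a second edge at $4$ to the core. The graph then vanishes by (R1). Otherwise $c_l=d_l$ whenever $g_l>0$, and so $g\le c$. If $|g|=2$, choose the core to have type $g$ and attach both edges at $4$ to vertex $3$. The permutation $(14)(23)$ now reverses just one edge, so $\overline G=0$. If $|g|=3$, then $g=c$, and we can attach the edges so as to obtain a graph $(H)$.

There remains $|e|=4$. Write $T_l$ for the graph with $g=\delta_l$, which is well defined up to sign by (R2). Let $k$ be a color of its triple with $\delta_k+\delta_l\le d$. Draw $T_l$ with core $12$, an edge $23$ of color $k$, and an edge $34$ of color $l$. Apply \eqref{path} to the path $234$, using a free slot of color $l$ at vertex $2$ if there is one. We obtain
\begin{equation}\label{TP}
2\overline T_l=\pm\overline P\pm\overline{G'}\pm\overline{G''}.
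\end{equation}
Here $P$ consists of the pairs $12$ and $34$, the latter of type $\delta_k+\delta_l$. The graphs $G'$ and $G''$ have the double edges $23$ and $24$ respectively.

If $e\le d$, the free slot exists. Then $G'$ and $G''$ keep the double edge $12$ and vanish by (R1). For each color $l$ of $e$, every standard graph occurs as $P$ for a suitable $k$. So all the graphs in question are proportional.

Suppose instead that $e_l>d_l$ for some $l$. Then $T_j$ can exist only for $j=l$. There is also at most one standard graph: if $d_l=1$, each pair contains $l$ once, and if $d_l\ge2$, one pair has type $2\delta_l$. If $T_l$ exists, then $c_l=d_l$, and we take for $k$ any color of $c-\delta_l$. The graphs $G'$ and $G''$ keep at least one edge $12$, so they contain a triple and give $0$ or $\pm\overline T_l$. By \eqref{TP}, the nonzero map $\overline P$ is a multiple of $\overline T_l$, as required.

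\smallskip
\textbf{Case $r\ge5$.} We first show that standard graphs span. Take a family of vertex-disjoint blocks in $G$, and use descending induction on the number of vertices it covers. An additional edge inside a block kills $G$ by (R1). So does an edge between two blocks, because after its ends are moved to the cores we have five edges on four vertices. We can cover more vertices in each of the following situations.
\begin{itemize}
\item An edge joins a pair to an uncovered vertex. This gives a triple.
\item An edge joins a triple to an uncovered vertex. These four edges have admissible type, so by (R1) or (R2) we may replace them by a multiple of two pairs.
\item The uncovered vertices span a double edge or a path on three vertices. In the second case we use \eqref{path}.
\end{itemize}
If none of these occurs, then $G$ is standard or has a single edge as a component.

It remains to compare standard graphs with $|e|=r$. By (R2), two of them are proportional if they have blocks of a common type. They are also proportional if they have triples with a common color: make it the color of both tails, and apply (R2) to the other $r-1$ vertices.

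If $r$ is odd, every standard graph has a triple. For two colors $l\ne l'$ of $e$, dealing with $l$ first and $l'$ last gives a standard graph whose triple contains both. This finishes the odd case.

Let $r$ be even, and suppose that a standard graph has a triple. Remove the tail and its end vertex, and use (R2) to replace the rest by a dealt graph, which has exactly one triple. Reattach the removed edge to this triple, and convert these four vertices into two pairs. So we need only compare graphs $G,G'$ made of pairs.

Write $(l,j)$ for a pair of type $\delta_l+\delta_j$. Fix a color $l$ of $e$, a pair $(l,j)$ of $G$ and a pair $(l,k)$ of $G'$. We may assume $j\ne k$. Then $G$ has another pair $(k,h)$. If $\delta_j+\delta_h\le d$, we replace $(l,j),(k,h)$ by $(l,k),(j,h)$ and obtain a block in common with $G'$. This fails only if $j$ is simple and every other pair of $G$ containing $k$ is $(k,j)$. Suppose that the corresponding move on $G'$ fails as well. Then $j$ and $k$ are both simple, hence different from $l$. The two failures give $e_j>e_k$ and $e_k>e_j$, a contradiction.
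\end{proof}

By Lemma \ref{criterion}, $J_r=I_r$. This completes the induction and proves Theorem \ref{ring}(a).

\subsection{The minimal quartics}
Let $J'$ be the ideal generated by $I_{\le3}$. In the case $r=4$ above, $(H)$ was used only for $|g|=3$. Running that argument with $J'$ in place of $J$ therefore gives $I_4/J'_4=F^5=F^6$ and $F^7=0$. It also gives an equivariant surjection
\[
\bigoplus_cM_{4,2c}\to I_4/J'_4,
\]
with $c$ as in Theorem \ref{main}(a). Each $M_{4,2c}$ has a simple socle containing its highest weight vector \cite[II.2]{Jantzen}, and the highest weights are distinct. So it suffices to show that each highest weight vector has nonzero image.

Let $X'\subset X$ be the product of a line in each factor with $c_i>0$ and a point in each other factor. For general choices, the highest weight quartic restricts on the span of $X'$ to a nonzero scalar times the quartic $(H)$ of $X'$. In characteristic zero, $\tau(X')$ is classically a quartic hypersurface in this span. By Theorem \ref{ring}(a), its Hilbert function is the same for all $p\neq2$. Hence $J'$ vanishes on the span of $X'$. The surjection above, applied to $X'$, shows that its quartic $(H)$ is nonzero. Thus the highest weight quartic is not in $J'$.

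\subsection{Minors of flattenings}
Write $d=d'+d''$, and let $U'$ and $U''$ be the corresponding spaces of forms. The flattening is the matrix of products $fg\in U$ with $f\in U'$ and $g\in U''$. Its $3\times3$ minors lie in $I$, because $\varphi(fg)=f\,(tg+Dg)+(Df)\,g$. They span the image of $\operatorname{Alt}(U'^{\otimes3})\otimes U''^{\otimes3}$ in $S_3$, where $\operatorname{Alt}$ is the signed sum over the six permutations of the vertices.

We check that our cubics come from tensors $f\in U'^{\otimes3}$ with $\operatorname{Alt}f\equiv6f$. For $(C_2)$, take $d'=\delta_i+\delta_j$. Then $u_2v_3-u_3v_2$ is alternating modulo $(C_1)$, since $\sum u_a\equiv\sum v_a\equiv0$. A triangle of type $d'\le d$ has the form $u_1v_2w_3$, with $w_a$ defined like $u_a$, and this is alternating modulo $(C_2)$. Any other triangle has a single color $i$ with $d_i=2$. The product of its three edges is then alternating modulo $(C_1)$, because edge labels commute. So the minors span all our cubics when $p\ne2,3$. This completes the proof of Theorem \ref{main}(a).

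\section{Characteristic two}\label{two}

\subsection{Cycles and forests}
Let $p=2$, so that $J$ is generated by $(Q_2)$ and $(C_1)$. Suppose that an edge $f$ joins $a$ and $b$. Take one slot at $a$ and one at $b$, of the same color and not used by $f$. Interchanging their contents does not change $[G]$ modulo $J$. Indeed, for free labels the difference has a double edge, and Lemma \ref{subst} gives the general case. We call this move a \emph{slide} along $f$.

\begin{lemma}\label{cycle}
If $G$ contains a cycle, then $[G]\in J$. In particular $F^r=0$.
\end{lemma}
\begin{proof}
We use induction on the length, the case of length two being $(Q_2)$. By Lemma \ref{subst} we may assume that $G$ is the cycle itself. Let $f_1=ab$, $f_2=bc$ and $f_3$ be consecutive edges. If $c$ has a free slot of the color of $f_1$, a slide along $f_2$ creates a shorter cycle. Such a slot exists whenever $f_1$ and $f_3$ have different colors. So we may assume that the colors repeat with period two and that the colors of the cycle have no free slots.

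Expand one edge, labelled $\alpha\wedge\beta$. This writes $[G]$ as the sum of two labelled paths, which differ by interchanging the labels $\alpha$ and $\beta$ at their ends. The sequence of colors along the path is a palindrome. After the second path is reversed, the two differ only by a permutation of edge labels of equal color and a permutation of free labels whose colors are not on the cycle. The first permutation has no effect by \eqref{s2}, and the second is a product of slides. So the two terms are equal modulo $J$, and they cancel.
\end{proof}

For a tree $T$ on $k$ vertices, $\prod(\epsilon_a+\epsilon_b)$ is the sum of all squarefree monomials of degree $k-1$, one for each choice of a root. Therefore
\begin{equation}\label{tree}
\varphi[T]=kt\,\sigma(T)+D\sigma(T).
\end{equation}
This depends only on the symbol, so the induction hypothesis gives a third rule.
\begin{itemize}
\item[(R3)] A subtree on $k<r$ vertices of a forest may be replaced by any tree of the same type. The edges leaving it may be attached to any free slots of the correct colors.
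\end{itemize}

A vector $c$ is the type of a tree if and only if
\begin{equation}\label{treetype}
2c_i\le|c|+1\quad\text{for every simple color }i.
\end{equation}
The condition is necessary because edges of a simple color are disjoint. If it holds, the edges can be ordered so that no simple color occurs twice in a row, and then $c$ is even the type of a path. For even $|c|$, condition \eqref{treetype} is equivalent to admissibility.

\begin{prop}\label{twoprop}
The space $\cG_e$ is spanned by any graph of type $e$ that consists of one tree and isolated vertices, and it is zero if there is no such graph. It is also zero if $|e|$ is odd and $|e|<r-1$.
\end{prop}
\begin{proof}
By Lemma \ref{cycle} we need only consider forests.

\smallskip
\textbf{Claim 1:} \emph{All spanning trees of type $e$ define the same map.} We may assume $r\ge3$. By (R3), two trees agree if they have leaf edges of a common color. Fix a color $l$ of $e$. If $e$ involves simple colors, take $l$ to be a simple color with $e_l$ maximal among them.

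Suppose that a tree has a leaf edge of color $i\neq l$. It is enough to find a tree with leaf edges of both colors $i$ and $l$. Since $e-\delta_i$ satisfies \eqref{treetype}, the choice of $l$ gives $2e_j\le r-1$ for all simple $j$. For simple $j\ne i,l$ we also have $2e_j\le e_j+e_l\le r-2$. So $e-\delta_i-\delta_l$ is the type of a tree on $r-2$ vertices. This tree has a free slot of each color $j\in\{i,l\}$. For simple $j$ this follows from $2(e_j-1)<r-2$, and otherwise a vertex of degree at most one has such a slot. Attach the two leaves there.

\smallskip
\textbf{Claim 2:} \emph{Forests with at most one nontrivial component span.} Let $A$ and $B$ be components that both have edges. We shrink $A$ to a vertex, by induction on its size. If $B$ has a free slot of the color of some edge of $A$, apply \eqref{three} to this edge and slot. In each resulting term one side of the edge has been joined to $B$, and $A$ has become smaller.

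Otherwise, each color of $A$ fills all slots of that color at a leaf of $B$. So $A$ has only one color, which is simple and is the color of a leaf edge of $B$. Then $A$ is a single edge. Applying \eqref{pluecker} to $A$ and this leaf edge gives two isomorphic graphs, which cancel.

\smallskip
The first assertion now follows from Claims 1 and 2 and from (R3). For the second, let $G$ consist of a path with colors $i_1,\dots,i_m$ and at least one isolated vertex. Let $P_k$ consist of two paths, with colors $i_1,\dots,i_k$ and $i_{k+1},\dots,i_m$, and the remaining isolated vertices. Thus $P_0\cong P_m\cong G$. Relation \eqref{three}, applied to the $k$th edge and an isolated vertex, gives $\overline G=\overline P_{k-1}+\overline P_k$. Summing over $k$ gives $m\overline G=0$.
\end{proof}

A tree with an even number of edges has $\kappa=1$. If $r$ is odd, Lemma \ref{criterion} now gives $J_r=I_r$.

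If $r$ is even, the lemma gives $(I/J)_r\subset F^{r-1}$. Every $e$ with $|e|=r-1$ and $M_{r,e}\neq0$ satisfies \eqref{treetype}. So spanning trees define a surjection
\[
\psi:M_r^{r-1}\to F^{r-1},
\]
and $\varphi\psi=D$ by \eqref{tree}. It remains to prove that $\psi$ vanishes on the kernel of $D$.

\subsection{The last step in even degree}
A symbol on an even number of vertices has an even number of free labels of each color. Match these labels two by two within each color. We have $D(\alpha\beta)=(\alpha\wedge\beta)(x,y)$ and $D\omega(x,y)=0$. Hence $D\sigma$ is the sum of the products obtained by replacing two matched labels $\alpha,\beta$ by the edge label $\alpha\wedge\beta$. Note also that $D^2=0$.

\begin{lemma}\label{exact}
For even $r$, the complex $M_r^0\xrightarrow{D}M_r^1\xrightarrow{D}\cdots$ is exact in positive degrees.
\end{lemma}
\begin{proof}
By the K\"unneth formula it suffices to treat one color. So we consider the complex with terms $S_{(N-e,e)}V$, where $N$ is even and $0\le e\le N/2$. In this range the sheaf $\mathcal F^e=S^e\Omega\otimes\mathcal O(N)$ on $\PP V^*$ has $H^0=S_{(N-e,e)}V$ and no higher cohomology. This is Kempf's vanishing theorem for the dominant weight $(N-e,e,0,\dots,0)$; see \cite[II.4]{Jantzen}.

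On the chart $x_j\ne0$, put $z_k=x_k/x_j$ and $\zeta_k=Dz_k$ for $k\ne j$. The sections of $\mathcal F^e$ are the expressions $x_j^Ng(z,\zeta)$ with $g$ homogeneous of degree $e$ in $\zeta$. Since $D(x_j^N)=D\zeta_k=0$, the operator $D$ acts on $g$ as $\sum\zeta_k\,\partial/\partial z_k$. In one variable, the cohomology of $(K[z,\zeta],\zeta\,\partial/\partial z)$ is $K[z^2]$, in degree zero.

So $\mathcal F^\bullet$ is a resolution of the sheaf of squares of sections of $\mathcal O(N/2)$. As a sheaf of abelian groups this is isomorphic to $\mathcal O(N/2)$, and hence has no higher cohomology. Since $\mathcal F^0,\dots,\mathcal F^{N/2}$ are acyclic, the complex of global sections is exact in degrees $1,\dots,N/2$.
\end{proof}

\begin{lemma}\label{boundary}
For even $r$, we have $\psi(D\sigma)=0$ for all $\sigma\in M_r^{r-2}$.
\end{lemma}
\begin{proof}
For $r=2$, let $\sigma=uu'$, where $u,u'\in U$ are products of labels. Interchange the labels of $u$ with those of $u'$, one at a time. This writes $0=uu'-u'u$ as a sum of graphs with one edge, whose symbols add up to $D\sigma$.

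Let $r\ge4$. Take a labelled tree $B$ on an even number $k\le r-2$ of vertices, and a labelled isolated vertex $u$. Write $D\sigma(B)=\sum\sigma_j$ as above. The type of $\sigma_j$ has at most $k/2$ edges of each simple color. So $\sigma_ju$ is the symbol of a labelled tree $T_j$ on $k+1$ vertices, in which the labels of $u$ occupy free slots. By \eqref{tree},
\[
\varphi([B]u)=D\sigma(B)\,(tu+Du)=\sum_j\varphi[T_j].
\]
Since $k+1<r$, we get $[B]u=\sum[T_j]$ modulo $J$. Now let $A$ be a labelled tree on $r-k$ further vertices. Apply this identity at one vertex of $A$, expanding and recombining the edges of $A$ as in Lemma \ref{subst}. Each $T_j$ gives a spanning tree, and so
\[
[A][B]=\psi\big(\sigma(A)\,D\sigma(B)\big).
\]
The same holds with $A$ and $B$ interchanged. Adding the two identities gives $\psi(D(\sigma(A)\sigma(B)))=0$.

Finally, these products span $M_r^{r-2}$. Let $|e|=r-2$ and $M_{r,e}\ne0$. At most one simple color $i$ has $2e_i=r$. Take this color if it exists, and any color $i$ of $e$ otherwise. Then $e-\delta_i$ satisfies \eqref{treetype}. So we may take $A$ to be a single edge of color $i$ and $B$ to be a tree of type $e-\delta_i$.
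\end{proof}

\section{Conclusion}

For $p=2$ and even $r$, an element of $(I/J)_r$ has the form $\psi(\sigma)$ with $D\sigma=0$. By Lemma \ref{exact}, $\sigma$ lies in $DM_r^{r-2}$, and so $\psi(\sigma)=0$ by Lemma \ref{boundary}. Hence $J_r=I_r$, and $\varphi$ identifies $F^{r-1}$ with $DM_r^{r-1}$. Together with Proposition \ref{twoprop} and Lemma \ref{criterion}, this proves part (b) of Theorems \ref{main} and \ref{ring}. Part (a) of both was proved in Section \ref{odd}.

All the equations have integer coefficients when the labels are basis vectors. For $p\neq2$ the Hilbert function of $S/J$ does not depend on $p$. The equations of Theorem \ref{main}(a) therefore define a flat family over $\mathbb Z[1/2]$, and they generate its ideal. We have not determined the ideal of the closure of this family over $\mathbb Z$, nor a minimal set of cubic generators in positive characteristic.

\end{document}
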